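# Complete separation of a two-flavour mixture of fermions of different mass in a one-dimensional harmonic trap for any number of particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study repulsive heavy and light fermions in a one-dimensional harmonic trap. We prove that above a mass ratio independent of both particle numbers, every ground state at infinite repulsion is completely separated. No light atom lies between two heavy atoms, and the light atoms divide almost equally between the two sides. The energy gap to the mixed orderings is determined up to universal constants. The separation persists with high probability at finite repulsion of order $\sqrt N$ and, at infinite repulsion, up to temperatures that grow with the number of atoms.

## 1. Introduction

One-dimensional systems of ultra-cold fermions can be prepared atom by atom [1], and mixtures of fermions of different mass are available in the laboratory [2]. At strong repulsion the atoms cannot pass each other, so a basic question is in which order they stand.

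Pęcak, Gajda and Sowiński [3] found by exact diagonalisation, for up to ten atoms, that a large enough mass difference splits the lighter flavour into two domains. They conjectured that the mechanism operates for any number of particles. Other work has treated three and four atoms [4, 5], other trap shapes [6], small mass differences [7], special integrable sets of masses [8] and the few-body Born–Oppenheimer limit [9]; see the review [10]. For large systems, Cui and Ho [11] obtained separation at large mass ratio by comparing bulk energies, and found trapped profiles in the local density approximation. Bulk energies cannot decide the exact order of the atoms. In a balanced mixture of $N$ atoms they are of order $N^2$, while one misplaced atom costs only of order $N$.

In this paper we prove the separation for all particle numbers, down to a single atom, with one threshold for the mass ratio. Theorem 1 gives the energy gap, Theorem 2 the ground-state ordering, Theorem 3 the extension to finite repulsion, and Theorem 4 the extension to non-zero temperature.

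The closest rigorous results concern lattice models: the Falicov–Kimball model [12, 13] and the asymmetric Hubbard model [14]. We take from [13, 14] the idea that segregation is driven by the boundary term in a sum of eigenvalues of the light particles.

## 2. The Model

There are $n=N_\uparrow\ge1$ heavy fermions of mass $\alpha$ and $k=N_\downarrow\ge1$ light fermions of mass 1, and $N=n+k$. In the oscillator units of [3],

$$
\mathcal H=\sum_{i=1}^n\Big(-\frac{\partial_{X_i}^2}{2\alpha}+\frac{\alpha X_i^2}{2}\Big)+\sum_{j=1}^k\Big(-\frac{\partial_{x_j}^2}{2}+\frac{x_j^2}{2}\Big)+g\sum_{i,j}\delta(X_i-x_j), \tag{1}
$$

with $0<g\le\infty$. The ground-state energy is $E_0$.

Reading the flavours from left to right gives an *ordering* $w$. Let $D(w)$ be the number of maximal runs of light atoms that have heavy atoms on both sides. Thus $D=0$ exactly when $w=\downarrow^a\uparrow^n\downarrow^b$. At $g=\infty$ the Hamiltonian is a direct sum over orderings. Each summand has a non-degenerate lowest level $E_w$.

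The relevant energy scale will be

$$
\Gamma=k+(k^2n/\alpha)^{1/3}+(\alpha n)^{1/3}+\alpha^{1/2}. \tag{2}
$$

Throughout, $c$ and $C$ are positive constants independent of $n,k,\alpha,g$. They may change from line to line. We write $A\asymp B$ for $cB\le A\le CB$, and $z_\pm=\max(\pm z,0)$.

## 3. Method

We bound the energy from below by freezing the atoms at the ends of each heavy run. This is the Born–Oppenheimer lower bound [15], applied to these atoms only. All other atoms then form ideal Fermi gases on intervals.

### 3.1. Fermions on an interval

Let $e_1(I)<e_2(I)<\dots$ be the levels of $-\frac12\partial_x^2+\frac12x^2$ on an interval $I$. The quadratic form contains a term $\frac g2|\varphi|^2$ at each finite endpoint, and $g=\infty$ means Dirichlet conditions. Let $\mathcal N_I(E)$ count the levels below $E$, and put

$$
q(x)=(2E-x^2)_+^{1/2},\qquad \theta_I(E)=\frac1\pi\int_Iq\,dx .
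$$

Note that $\theta_{\mathbb R}(E)=E_+$.

**Lemma 1.** (a) $|\mathcal N_I-\theta_I|\le C$.

(b) Suppose that $q>0$, $\sqrt E/q^3\le\tau$ and $q/g\le\tau$ at every finite endpoint. Then $\mathcal N_I=\lfloor\theta_I+\gamma+r\rfloor$, where $\gamma=0$ for a bounded interval, $\gamma=\frac14$ for a half-line, and $r\to0$ uniformly as $\tau\to0$.

*Proof.* We count zeros of solutions. The relative error of the WKB solutions $q^{-1/2}e^{\pm i\int q}$ and of their derivatives is controlled by $\int|q^{-1/2}(q^{-1/2})''|$ [16, Ch. 6]. Here

$$
\int_0^{|x|}\Big(\frac{5y^2}{4q(y)^5}+\frac1{2q(y)^3}\Big)dy\le \frac{C\sqrt E}{q(x)^3}.
$$

So where $q^3\ge C\sqrt E$, the number of zeros in any subinterval is $\theta+O(1)$. The rest of the allowed region has length at most $CE^{-1/6}$, and there $q\le CE^{1/6}$. It contributes $O(1)$ to $\theta$ and, by Sturm comparison, $O(1)$ zeros. Each forbidden half-line contains at most one zero, and the boundary conditions change $\mathcal N_I$ by at most two. This proves (a).

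In (b) the WKB phase error is $O(\tau)$, and a finite $g$ shifts the phase by $\arctan(q/g)+O(\tau)=O(\tau)$. The hypothesis also forces $E\ge c/\tau$. On a half-line, the uniform Airy approximation of the decaying solution [17] therefore supplies the connection phase $\pi/4+o(1)$. ∎

Put $p(z)=\frac{2\sqrt2}{3\pi}z_+^{3/2}$. For a chemical potential $\mu$ and $j$ fermions define

$$
\begin{aligned}
\Omega_I&=-\sum_i(\mu-e_i)_+,\qquad \Xi_I=\sum_{i\le j}(e_i-\mu)-\Omega_I\ge0,\\
S_I&=\Omega_I+\int_Ip(\mu-x^2/2)\,dx=\int_{-\infty}^\mu(\theta_I-\mathcal N_I)\,dE .
\end{aligned} \tag{3}
$$

Here $\Xi_I$ is the sum of $|e_i-\mu|$ over occupied levels above $\mu$ and empty levels below $\mu$. Lemma 1(a) gives

$$
|S_I|\le C\sup_I(\mu-x^2/2)_+ . \tag{4}
$$

For Dirichlet conditions we also have

$$
S_I\ge-C\sum_{x\in\partial I}(\mu-x^2/2)_+ . \tag{5}
$$

If $0\notin I$, this follows from (4). Otherwise, let $I_\pm$ be the complementary half-lines, possibly empty. Dirichlet bracketing gives $S_I+S_{I_-}+S_{I_+}\ge S_{\mathbb R}\ge0$, and we apply (4) to $I_\pm$.

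The ground-state distribution of $m$ fermions of unit mass on the whole line is the Gaussian unitary ensemble. By Theorem 1 and Corollary 3 of Ledoux and Rider [18], the rightmost position satisfies

$$
\big\langle(y_{\max}-\sqrt{2m})^2\big\rangle\le Cm^{-1/3}\qquad(m\ge1). \tag{6}
$$

### 3.2. The reference profile

For $R,\varepsilon>0$ put

$$
u(x)=\frac{R^2-x^2}2,\quad \eta=\alpha^{-1/3}\varepsilon,\quad Y=\sqrt\alpha R,\quad \mu_\downarrow=\frac{R^2}2+\varepsilon,\quad \mu_\uparrow=\frac{Y^2}2+\eta .
$$

The local pressures of the two ideal gases are

$$
p_\downarrow=p(\varepsilon+u),\qquad p_\uparrow=\sqrt\alpha\,p(\eta+\alpha u)=p(\varepsilon+\alpha^{4/3}u).
$$

Thus $p_\uparrow\ge p_\downarrow$ for $|x|\le R$, and $p_\uparrow\le p_\downarrow$ outside. In the variable $y=\sqrt\alpha X$ a heavy atom has unit mass. With $J=(-Y,Y)$, we fix $R$ and $\varepsilon$ by

$$
\theta_{(R,\infty)}(\mu_\downarrow)=k/2,\qquad\theta_J(\mu_\uparrow)=n. \tag{7}
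$$

A solution exists. The first equation defines a continuous function $\varepsilon(R)$, and $\theta_J(\mu_\uparrow)$ then runs from $0$ to $\infty$. For $z>0$,

$$
\theta_{(R,\infty)}\Big(\frac{R^2}2+z\Big)\asymp\frac{z^{3/2}}{\sqrt{R^2+z}},\qquad
\theta_{(R,\infty)}'\Big(\frac{R^2}2+z\Big)=\frac1\pi\arctan\frac{\sqrt{2z}}R . \tag{8}
$$

Also $Y^2/2\le n\le C(Y^2+Y\sqrt\eta)$. Consequently,

$$
Y^2\ge cn\ \text{ if }\eta\le n,\qquad \varepsilon\asymp k+(kR)^{2/3}\asymp k+(k^2n/\alpha)^{1/3}\le CN. \tag{9}
$$

For the second equivalence when $\eta>n$, note that then $n/\alpha\le\varepsilon$. The local-density energy is

$$
E_{\rm LD}=\mu_\uparrow n+\mu_\downarrow k-\int\max(p_\uparrow,p_\downarrow)\,dx .
$$

Let $\lambda$ be any large number with $\lambda\le\min(\alpha^{1/3},g/\sqrt N)$, and set $\Delta=\varepsilon+\lambda n^{1/3}$. Then

$$
\eta+n^{1/3}\le\Delta/\lambda,\qquad g^2\ge c\lambda\Delta. \tag{10}
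$$

Below, $o(\cdot)$ refers to $\lambda\to\infty$, **uniformly in all other parameters**.

### 3.3. Lower bound

The quadratic form of (1) is a sum over orderings. Each heavy–light contact surface borders two orderings, and we assign $g/2$ to each. Call the first and last atom of each maximal heavy run a *wall*. Drop the kinetic energy of the walls and fix their positions.

The line is now divided into heavy and light intervals. The heavy intervals carry Dirichlet conditions, by the Pauli principle. The light intervals carry the boundary term of Section 3.1. There are two *outer* light half-lines, which may contain no atoms, and $D$ *inner* light intervals, each containing at least one atom.

For a light interval $I$ put

$$
U=\sup_Iu,\qquad M_I=\max\Big\{U_+,\ \max_{\partial I}u_-\Big\}.
$$

For an inner interval $M_I=\sup_I|u|$, since $u$ is concave. With $\mu=\mu_\downarrow$ in (3), define

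$$
B_I=S_I+\tfrac12\Xi_I+\int_I(p_\uparrow-p_\downarrow)_+\,dx+\frac\alpha2\sum_{\partial I}u_- -C_0(\alpha U_++\eta). \tag{11}
$$

An interval with $j$ atoms has energy at least $\mu j+\Omega+\frac12\Xi$. On heavy intervals we take $\mu=\mu_\uparrow$ and use (5), which loses at most $C(\eta+\alpha u)_+$ per endpoint. A wall at $X$ has potential energy $\mu_\uparrow-\eta-\alpha u(X)$ and borders one or two light intervals. Adding these contributions, for a large enough constant $C_0$, we obtain in every state

$$
\langle\mathcal H\rangle\ge E_{\rm LD}+\Big\langle\sum_IB_I\Big\rangle . \tag{12}
$$

The sum runs over light intervals.

**Lemma 2.** For large $\lambda$,

$$
B_I\ge\tfrac14\varepsilon+\tfrac14\alpha M_I+\tfrac12\Xi_I-o(\Delta)\qquad(I\text{ outer}), \tag{13}
$$

$$
B_I\ge c\Delta+\tfrac14\alpha M_I\qquad(I\text{ inner}). \tag{14}
$$

Moreover, $S_{(R,\infty)}=\varepsilon/4+o(\Delta)$.

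*Proof.* We omit the index $I$. On an inner interval of length $\ell$ with endpoint $x_0$,

$$
\int|\varphi|^2\le2\ell|\varphi(x_0)|^2+2\ell^2\int|\varphi'|^2 .
$$

This bounds $e_1$ from below. The interval is occupied, so $\Xi\ge(e_1-\mu_\downarrow)_+$. With (4) we get

$$
S+\tfrac12\Xi\ge\tfrac18\min(\ell^{-2},g/\ell)-C(\varepsilon+U_+). \tag{15}
$$

We write $v=\alpha U$, and use $p_\uparrow-p_\downarrow\ge c\sqrt\alpha\,(\alpha u)^{3/2}$ for $u\ge0$.

*Step 1: intervals deep in the core.* Suppose that $v\ge\Delta/\sqrt\lambda$ and $u\ge U/2$ throughout $I$. Then $I$ is inner, $M=U$, and the integral in (11) is at least $c\ell(\lambda v)^{3/2}$. Since $v\le Y^2/2\le n$, we have $g^2\ge\lambda v$. Distinguishing $\ell\sqrt{\lambda v}\ge1$ from $\ell\sqrt{\lambda v}<1$ gives

$$
\min(\ell^{-2},g/\ell)+\ell(\lambda v)^{3/2}\ge\lambda v .
$$

Hence $B\ge c\lambda v-C(\varepsilon+v)\ge\Delta+v$, which proves (14) in this case.

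*Step 2: reduction to small $M$.* Otherwise, either $v_+=o(\Delta)$, or $U>0$ and $u$ takes all values between $U/2$ and $U$ on $I$. In the latter case it does so on a set of length at least $U/2R$. The integral in (11) is then at least

$$
cv^{5/2}/Y\ge cv^{5/2}/\sqrt n\ge(C_0+1)v-Cn^{1/3}.
$$

In both cases (10) gives

$$
B\ge S+\tfrac12\Xi+\tfrac12\alpha M-o(\Delta). \tag{16}
$$

By (4), $|S|\le C(\varepsilon+M)$. So (13) and (14) hold if $\alpha M\ge C_1\Delta$ for a large constant $C_1$. From now on we assume $M\le C_1\Delta/\alpha$.

*Step 3: the boundary term.* If $\varepsilon<\Delta/\sqrt\lambda$, then both $S$ and $\varepsilon$ are $o(\Delta)$. Suppose instead that $\varepsilon\ge\Delta/\sqrt\lambda$. Then $M\le C\lambda^{-5/2}\varepsilon$ and $\varepsilon\ge\sqrt\lambda\,n^{1/3}$.

Write $E=R^2/2+z$ in (3). The range $z<\lambda^{-1/4}\varepsilon$ contributes $o(\varepsilon)$. In the remaining range, $q^2=2z(1+o(1))$ at the endpoints, $E\le n+z$, and $z\ge\lambda^{1/4}n^{1/3}$. Together with (10), this allows us to use Lemma 1(b) with $\tau=o(1)$. With $\{\cdot\}$ denoting the fractional part,

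$$
S=\int_{\lambda^{-1/4}\varepsilon}^{\varepsilon}\big(\{\theta+\gamma+r\}-\gamma\big)\,dz+o(\varepsilon). \tag{17}
$$

The integer part is monotone, so for upper and lower bounds we may replace $r$ by constants of size $o(1)$.

For $I=(X,\infty)$, the derivative $\theta'=\pi^{-1}\arccos(X/\sqrt{2E})$ is monotone and at least $c\sqrt{z/E}\ge cn^{-1/3}$. Take $\theta$ as the integration variable. By the second mean value theorem, replacing the fractional part by $\frac12$ costs $O(n^{1/3})$. Thus $S=\varepsilon/4+o(\Delta)$ in both ranges of $\varepsilon$. This proves (13) and, with $X=R$, the last assertion.

*Step 4: inner intervals.* If $\ell\le c_1\Delta^{-1/2}$ for a small constant $c_1$, then (15) and (16) prove (14). Let $\ell>c_1\Delta^{-1/2}$. Step 3, with $\gamma=0$, shows that $S\ge-o(\Delta)$.

Suppose that $\varepsilon\ge\Delta/2$. For $\varepsilon/2\le z\le\varepsilon$ we have $\theta'\asymp\ell/\sqrt\varepsilon$, so $\theta$ sweeps an interval of length $L\ge c$. The mean of the fractional part over any interval of length $L$ is at least $\frac14\min(L,1)$. Hence (17) gives $S\ge c\Delta$.

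Suppose that $\varepsilon<\Delta/2$. Then $\eta\le n^{1/3}$ and $\Delta\le2(\alpha n)^{1/3}$, and (9) gives $Y^2\ge cn$. The closure of $I$ contains a point at distance at least $\ell/4$ from both $R$ and $-R$. Therefore

$$
\alpha M\ge\alpha R\ell/8\ge c\sqrt{\alpha n/\Delta}\ge c\Delta .
$$

In both cases (16) gives (14). ∎

### 3.4. Upper bound

Let $\Psi_0$ fill the lowest Dirichlet levels with $n$ heavy atoms in $(-R,R)$, $\lfloor k/2\rfloor$ light atoms in $(-\infty,-R)$, and $\lceil k/2\rceil$ light atoms in $(R,\infty)$. Its interaction energy vanishes.

**Lemma 3.** The energy of $\Psi_0$ is at most $E_{\rm LD}+\varepsilon/2+o(\Delta)$.

*Proof.* A half-line with $j$ light atoms has energy $\mu_\downarrow j-\int p_\downarrow+S+\Xi$, where $S=\varepsilon/4+o(\Delta)$. By (7) and Lemma 1(a), $\Xi$ is a sum of at most $C$ terms $|e_i-\mu_\downarrow|$, each with $|\theta(e_i)-\theta(\mu_\downarrow)|\le C$. The function $\theta=\theta_{(R,\infty)}$ is convex and vanishes at $R^2/2$. So $\theta(R^2/2+|e_i-\mu_\downarrow|)\le C$, and (8) gives $\Xi\le C(1+R^{2/3})\le Cn^{1/3}$.

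For the heavy atoms, let $F$ be the inverse function of $\theta_J$. Then $F(s)=s$ for $s\le Y^2/2$, $F(n)=\mu_\uparrow$, and

$$
\int_0^nF\,ds=\mu_\uparrow n-\int_{-R}^Rp_\uparrow\,dx .
$$

Take $m=\lfloor Y^2/2-C_2n^{1/3}\rfloor_+$ with a large constant $C_2$. If $m\ge1$, multiply the $m$-fermion ground state on the line by a cut-off function of $\max_i|y_i|$. Let the cut-off fall linearly from 1 to 0 between $\sqrt{2m}+Cm^{-1/6}$ and $\sqrt{2m}+2Cm^{-1/6}\le Y$. By (6), at least half of the squared norm is kept. The energy increases only by the term containing the squared gradient of the cut-off. Hence

$$
\sum_{i\le m}e_i(J)\le\tfrac12m^2+Cm^{1/3}=\int_0^mF\,ds+Cm^{1/3}.
$$

For $i>m$, Lemma 1(a) gives $e_i(J)\le F(i+C)$. Since $F$ is increasing,

$$
\sum_{m<i\le n}e_i(J)-\int_m^nF\,ds\le C\,[F(n+C)-m].
$$

The ratio $\theta_J(E)/\sqrt E$ is non-decreasing. Therefore $F(n+C)\le\mu_\uparrow(1+C/n)^2\le\mu_\uparrow+C(1+\eta)$. Also $\mu_\uparrow-m\le\eta+Cn^{1/3}$. The total heavy error is $C(\eta+n^{1/3})=o(\Delta)$. ∎

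Lemmas 2 and 3 and (12) give $E_0=E_{\rm LD}+\varepsilon/2+o(\Delta)$. They also show that in every ground state

$$
\Big\langle c\Delta D+\frac\alpha4\sum_IM_I+\frac12\sum_{I\ \rm outer}\Xi_I\Big\rangle\le o(\Delta). \tag{18}
$$

## 4. Spectrum of the Hamiltonian

For equal masses and $g=\infty$, all orderings are degenerate. A large mass ratio lifts the mixed orderings as follows.

**Theorem 1.** There is a constant $\alpha_0$ such that for $g=\infty$, $\alpha\ge\alpha_0$ and all $n,k\ge1$,

$$
E_w\ge E_0+c\,\Gamma D(w)\qquad\text{for every ordering }w .
$$

For $n\ge2$ the scale is sharp: $\min_{D(w)\ge1}E_w-E_0\asymp\Gamma$.

*Proof.* Take $\lambda=\alpha^{1/3}$, so that $\Gamma\asymp\Delta+\sqrt\alpha$. For an inner interval, (11) and (15) give $B\ge\frac18\ell^{-2}-C(\Delta+\alpha M)$. With (14), this gives $\ell^{-2}\le CB$. Since $u''=-1$, we have $M\ge\ell^2/16$, and thus also $\alpha\ell^2\le CB$. Hence $\sqrt\alpha\le CB$, and $B\ge c\Gamma+\alpha M/8$.

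When $D\ge1$ and $\alpha_0$ is large, this term absorbs the errors $o(\Delta)$. For all wall positions we obtain

$$
E_{\rm LD}+\sum_IB_I\ge E_0+c\Gamma D+\frac\alpha8\sum_IM_I . \tag{19}
$$

The lower bound now follows from (12).

For sharpness, set $\ell=\Gamma^{-1/2}$ and modify $\Psi_0$. Move the highest light atom on the right to the lowest Dirichlet level of $(R,R+\ell)$. Move the highest heavy atom to the lowest Dirichlet level of $(R+\ell,R+2\ell)$. Translate the other light atoms on the right by $2\ell$. The new state has $D=1$.

The two vacated levels have energies at least $R^2/2$ and $n-\frac12\ge\frac12(Y^2-1)$. By Lemma 1(a) and (8), the translated atoms satisfy $\sum\langle x_j\rangle\le Ck\sqrt{R^2+\varepsilon}\le C\varepsilon^{3/2}$. So the energy rises by at most

$$
C\big(1+\ell^{-2}+\sqrt{\alpha n}\,\ell+\alpha\ell^2+\varepsilon^{3/2}\ell+k\ell^2\big)\le C\Gamma .
$$

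Since $\Psi_0$ has energy $E_0+o(\Delta)$, the proof is complete. ∎

At fixed $\alpha$, this gap is of order $N$ in a balanced mixture. It is of order $N^{1/3}$ for a few light atoms next to a large heavy cloud.

## 5. Properties of the ground state

By Theorem 1 the heavy atoms form one block. We now show that the light atoms lie on both sides of it.

**Theorem 2.** There is a constant $K$ such that, for $g=\infty$, $\alpha\ge\alpha_0$ (with $\alpha_0$ enlarged if necessary) and all $n,k\ge1$, every ordering of lowest energy is $\downarrow^a\uparrow^n\downarrow^b$ with

$$
|a-b|\le\max\{1,\ C\alpha^{-1/9}k\}.
$$

In particular, $a,b\ge1$ whenever $k\ge2$. If also $\alpha\ge Kk^3$, then $|a-b|\le1$ for every $n$. The ground state is then unique for even $k$ and doubly degenerate for odd $k$.

*Proof for $\alpha\ge Kk^3$.* Put

$$
R_0=\sqrt{2n/\alpha},\qquad \kappa=1+R_0^{2/3}k^{-1/3},\qquad W_j(X)=\sum_{i\le j}e_i\big((X,\infty)\big).
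$$

Write $e_i$ for the levels of $(R_0,\infty)$. Lemma 1(a) and (8) give $e_k-R_0^2/2\le Ck\kappa$.

We first show that $e_{i+1}-e_i\ge c\kappa$ for $i<k$. Let $\varphi$ be the eigenfunction of $e_{i+1}$. The function $(x+\partial_x)\varphi$ is a decaying solution at energy $e_{i+1}-1$. By Rolle's theorem applied to $e^{x^2/2}\varphi$, it has at least $i$ zeros in $(R_0,\infty)$. Thus $e_{i+1}-e_i>1$, which suffices when $R_0^2\le k$.

Next let $R_0+d$ be the first node of $\varphi$. Sturm comparison gives $d\ge c(k\kappa)^{-1/2}$, and translation gives

$$
e_{i+1}=e_i\big((R_0+d,\infty)\big)\ge e_i+R_0d .
$$

This suffices when $R_0^2\ge k$.

We claim that the ordering $\downarrow^a\uparrow^n\downarrow^b$ has energy

$$
E_{a,b}=\tfrac12n^2+W_a(R_0)+W_b(R_0)+O\big(\kappa\sqrt{k^3/\alpha}\big). \tag{20}
$$

Let $P_j=\sum_i\langle x_i\rangle$ in the $j$-fermion ground state on $(R_0,\infty)$, and put $t_j=P_j/\sqrt{\alpha n}$. From $0\le P_j\le Ck\sqrt{R_0^2+k}$ we get, for large $K$,

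$$
t_j\le\tfrac12,\qquad t_jn^{1/3}\le C\big(kn^{1/3}/\alpha+\sqrt{k^3/\alpha}\big)\le C\kappa\sqrt{k^3/\alpha}.
$$

For the upper bound in (20), take the ground state of the heavy part $\mathcal H_\uparrow$ of (1). Attach the two light Slater determinants rigidly to the outermost heavy atoms. They are real and normalised for all heavy positions, so the cross terms in the kinetic energy vanish. The total momentum $\Pi$ of each light cloud adds at most $\langle\Pi^2\rangle/\alpha\le Ck^3\kappa/\alpha$. By (6), the additional potential energy on the right is

$$
P_b\langle X_{\max}-R_0\rangle+\tfrac b2\langle(X_{\max}-R_0)^2\rangle\le Ct_bn^{1/3}+Ck/\alpha .
$$

The left side is treated in the same way.

For the lower bound we need the form inequality

$$
\mathcal H_\uparrow-\tfrac12n^2+\sqrt{\alpha n}\,(X_{\max}-R_0)\ge-Cn^{1/3}. \tag{21}
$$

To prove it, freeze $y=\sqrt\alpha X_{\max}=\sqrt{2n}-d$. Apply (5) with $\mu=n$ to the other $n-1$ atoms. The left side of (21) is at least

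$$
\int_y^\infty p(n-x^2/2)\,dx+(y^2/2-n)-C(n-y^2/2)_+-\sqrt n\,d .
$$

This is non-negative for $d\le0$ and for $d\ge5\sqrt{2n}$. In between, it is at least $cn^{3/4}d^{5/2}-C\sqrt n\,d\ge-Cn^{1/3}$.

For a convex potential, the lowest Dirichlet eigenvalue is convex under Minkowski interpolation of convex domains [19]. Applied to $\{X<x_1<\dots<x_j\}$, this shows that $W_j$ is convex. Translation identifies its slope at $R_0$ as $P_j$, so

$$
W_j(X)\ge W_j(R_0)+P_j(X-R_0).
$$

At fixed heavy positions the light energy is at least $W_a(-X_{\min})+W_b(X_{\max})$. Now add $t_b$ times (21), $t_a$ times its mirror image, and $1-t_a-t_b$ times $\mathcal H_\uparrow-\frac12n^2\ge0$. This proves (20).

If $a\ge b+2$, moving one light atom to the other side lowers $W_a(R_0)+W_b(R_0)$ by $e_a-e_{b+1}\ge c\kappa$. For large $K$ this exceeds twice the error in (20). Hence $|a-b|\le1$. The degeneracy follows because each ordering has a unique lowest state.

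*Proof for $\alpha<Kk^3$.* Fix $\lambda$ at a large constant value. By (9), $n^{1/3}\le C(\alpha/k^2)^{1/3}\varepsilon$, so

$$
\Delta\le C\varepsilon\min(k^{1/3},\alpha^{1/3}).
$$

Apply (18) to the ground state with ordering $\downarrow^a\uparrow^n\downarrow^b$. For some position $X$ of the right wall, the interval $I=(X,\infty)$ with its $b$ atoms satisfies

$$
M_I\le C\alpha^{-2/3}\varepsilon,\qquad\Xi_I\le Ck^{1/3}\varepsilon .
$$

The definition of $M_I$ gives $|X-R|\le C\min(\sqrt{M_I},M_I/R)$. For $X<0$ this uses $R^2/2\le M_I$. Therefore, for $E\le\mu_\downarrow+\varepsilon$, equations (7) and (8) give

$$
|\theta_I-\theta_{(R,\infty)}|\le C\sqrt\varepsilon\,|X-R|\le C\alpha^{-1/3}k,\qquad\theta_{(R,\infty)}'\le Ck/\varepsilon .
$$

With $s=k^{-1/3}\varepsilon$, it follows that

$$
\mathcal N_I(\mu_\downarrow\pm s)=k/2+O(\alpha^{-1/3}k+k^{2/3}).
$$

Every occupied level above $\mu_\downarrow+s$ and every empty level below $\mu_\downarrow-s$ contributes at least $s$ to $\Xi_I$. There are thus at most $Ck^{2/3}$ such levels. Since $k>(\alpha/K)^{1/3}$,

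$$
|b-k/2|\le C(\alpha^{-1/3}k+k^{2/3})\le C\alpha^{-1/9}k .\qquad∎
$$

At finite $g$ the ground state is a superposition of orderings. The next theorem bounds the total weight of the mixed ones. It also gives a central region free of light atoms, as seen in the density profiles of [3].

**Theorem 3.** For every $\delta\in(0,1)$ there is $K_\delta$ with the following property. If $\alpha\ge K_\delta$ and $K_\delta\sqrt N\le g\le\infty$, then for all $n,k\ge1$ every ground state has $\langle D\rangle\le\delta$. If also $n\ge\max(K_\delta,\delta k)$, the probability of finding any light atom in $|x|<c\sqrt{n/\alpha}$ is at most $\delta$. The constant $c$ does not depend on $\delta$.

*Proof.* Choose $\lambda$ large, depending only on $\delta$, and take $K_\delta\ge\lambda^3$. The first statement follows from (18).

For the second, (9) gives $\varepsilon\le Cn/\delta$. Hence $\eta\le\varepsilon/\lambda\le n$, $Y^2\ge cn$ and $\Delta\le Cn/\delta$. If a light atom lies in $|x|<R/2$, then either $D\ge1$, or an outer interval has $\alpha M_I\ge3Y^2/8$. By (18) and Markov's inequality, this has probability at most $o(1)+o(\Delta)/Y^2$. That is below $\delta$ for large $\lambda$. Finally, $R/2\ge c\sqrt{n/\alpha}$. ∎

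## 6. Non-zero temperatures

We consider the canonical state $\mathcal Z^{-1}e^{-\mathcal H/T}$, with $k_B=1$.

**Theorem 4.** Let $g=\infty$ and $\alpha\ge\alpha_0$. There is a constant $c'>0$ such that for all $n,k\ge1$ and $0<T\le c'\sqrt\Gamma$,

$$
\mathrm{Prob}_T(D\ge1)\le e^{-c\Gamma/T}.
$$

*Proof.* Fix an ordering with $D\ge1$. It has $\nu\le2D+2$ walls. Apply the Golden–Thompson inequality to the kinetic energy of the walls and the rest of the Hamiltonian. The ordering constraint is first replaced by a finite step potential, whose height then increases to infinity. This gives

$$
\mathcal Z_w\le\Big(\frac{\alpha T}{2\pi}\Big)^{\nu/2}\int d^\nu X\;e^{-\sum\alpha X^2/2T}\prod_{\rm intervals}Z_I ,
$$

where $Z_I$ is the canonical partition function of the ideal gas on a heavy or light interval.

A Slater state of $j$ atoms on $I$ has energy $\mu j+\Omega_I+\xi$. Here $\xi$ is the sum of $|e_i-\mu|$ over its particles above $\mu$ and its holes below $\mu$. Since $\xi\ge\frac12\Xi_I+\frac12\xi$,

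$$
Z_I\le e^{-(\mu j+\Omega_I+\Xi_I/2)/T}\exp\sum_if(e_i),\qquad f(E)=\ln\big(1+e^{-|E-\mu|/2T}\big).
$$

The function $f$ has integral $CT$ and total variation $2\ln2$. The intervals of each flavour are disjoint, so for each flavour $\sum_I\theta_I'\le1$. By Lemma 1(a), the sum of $f(e_i)$ over all levels and intervals is at most $CT+C(D+1)$.

The remaining exponent is the energy estimated in (12), so (19) applies. We also have $\sum_IM_I\ge\frac12\sum_{\rm walls}|u(X)|$ and, uniformly in $R$,

$$
\int e^{-\alpha|u(X)|/16T}\,dX\le C\sqrt{T/\alpha}.
$$

Therefore

$$
\mathcal Z_w\le[C(1+T)]^{2D+2}\,e^{CT}\,e^{-(E_0+c\Gamma D)/T}.
$$

An ordering is determined by the places of the first and last atoms of its $D+1$ heavy runs. So there are at most $N^{2D+2}$ orderings with a given $D$. Since $\mathcal Z\ge e^{-E_0/T}$,

$$
\mathrm{Prob}_T(D\ge1)\le\sum_{D\ge1}[CN(1+T)]^{4D}\,e^{CT-c\Gamma D/T}.
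$$

Finally, $N\le2\Gamma^3$. For $T\le c'\sqrt\Gamma$, both $T$ and $\ln[CN(1+T)]$ are therefore at most $Cc'\Gamma/T$. A small $c'$ completes the proof. ∎

In a balanced mixture, the flavours thus stay completely separated up to temperatures of order $\sqrt N$ oscillator quanta.

## 7. Conclusions

We have proved that a single, sufficiently large mass ratio separates the impenetrable trapped mixture for all particle numbers, as conjectured in [3]. The heavy atoms form one uninterrupted block, and for $k\ge2$ the light atoms form two wings of nearly equal size. The cheapest light inclusion in the heavy block costs an energy of exact order $\Gamma$. Inclusions remain improbable in the ground state for $g\gtrsim\sqrt N$, and at infinite repulsion for $T\lesssim\sqrt\Gamma$.

We have not evaluated $\alpha_0$, and we do not claim that it lies below the lithium–potassium value $40/6$. The exact balance $|a-b|\le1$ is proved only for $\alpha\ge Kk^3$, and the temperature range of Theorem 4 need not be optimal.

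## References

1. F. Serwane *et al.*, Science **332**, 336 (2011).
2. E. Wille *et al.*, Phys. Rev. Lett. **100**, 053201 (2008).
3. D. Pęcak, M. Gajda and T. Sowiński, New J. Phys. **18**, 013030 (2016); arXiv:1506.03592.
4. N. J. S. Loft, A. S. Dehkharghani, N. P. Mehta, A. G. Volosniev and N. T. Zinner, arXiv:1411.6544.
5. A. S. Dehkharghani, A. G. Volosniev and N. T. Zinner, arXiv:1511.01702.
6. D. Pęcak and T. Sowiński, arXiv:1606.02886.
7. A. G. Volosniev, arXiv:1611.10051.
8. N. L. Harshman *et al.*, Phys. Rev. X **7**, 041001 (2017).
9. N. P. Mehta, Phys. Rev. A **89**, 052706 (2014).
10. T. Sowiński and M. Á. García-March, Rep. Prog. Phys. **82**, 104401 (2019).
11. X. Cui and T.-L. Ho, Phys. Rev. Lett. **110**, 165302 (2013).
12. P. Lemberger, J. Phys. A **25**, 715 (1992).
13. J. K. Freericks, E. H. Lieb and D. Ueltschi, Commun. Math. Phys. **227**, 243 (2002).
14. D. Ueltschi, J. Stat. Phys. **116**, 681 (2004).
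15. S. T. Epstein, J. Chem. Phys. **44**, 836 (1966).
16. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).
17. F. W. J. Olver, J. Res. Natl. Bur. Stand. **63B**, 131 (1959); see also NIST DLMF, §12.10(vii).
18. M. Ledoux and B. Rider, Electron. J. Probab. **15**, 1319 (2010); arXiv:0912.5040.
19. H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976), Section 6.
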